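\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\tn}{\tilde n}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\setlist{itemsep=0.1em, topsep=0.2em}
\newenvironment{assumptions}[1]
  {\begin{quote}\small\textbf{Verifying the assumptions of #1.}}
  {\hfill$\blacklozenge$\end{quote}}

\title{Sprinkling random edges: the threshold for every power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
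  Nenadov and Truji\'c, and independently Antoniuk, Dudek, Reiher, Ruci\'nski,
  and Schacht, proved that $O(n)$ random edges added to an $n$-vertex graph of
  minimum degree $(k/(k+1)+\alpha)n$ almost surely create the $(2k+1)$-st power
  of a Hamilton cycle. For the $m$-th power, the necessary number of random edges
  has since been found for $k=1$ and for special pairs $(k,m)$. We show that for
  all $m>k\ge1$ there is a threshold or an over-threshold of the form
  $n^{-1/\rho}$, where $\rho$ is the value of a colouring problem on the integers.
  We give an explicit formula for $\rho$, valid unless $k\ge3$ and
  $4k^2(k+1)<m<4k^2(2k+1)$. In that range the formula is off by at most $1/25$,
  and we prove that it is not always exact.
\end{abstract}

\section{Introduction}

A basic problem in extremal graph theory is to find the minimum degree which
forces a given spanning subgraph. Among the most studied such subgraphs is
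$C_n^k$, the \emph{$k$-th power of a Hamilton cycle}, in which two vertices are
adjacent when their distance along the cycle is at most $k$. The case $k=1$ is
Dirac's theorem. The general answer was conjectured by P\'osa and Seymour and
proved for large $n$ by Koml\'os, S\'ark\"ozy, and Szemer\'edi.

\begin{theorem}[Koml\'os, S\'ark\"ozy, Szemer\'edi~\cite{KSS}]\label{thm:KSS}
  For every $k$ and all sufficiently large $n$, every $n$-vertex graph with
  minimum degree at least $kn/(k+1)$ contains $C_n^k$.
\end{theorem}

Higher powers appear once the graph is randomly perturbed, in the sense of Bohman,
Frieze, and Martin~\cite{BFM}. Suppose that $\Gamma$ has $n$ vertices and
\begin{equation}\label{eq:deg}
  \delta(\Gamma)\ge\Big(\frac{k}{k+1}+\alpha\Big)n
\end{equation}
for some constant $\alpha>0$. Dudek, Reiher, Ruci\'nski, and Schacht~\cite{DRRS}
showed that $\Gamma\cup\Gnp$ w.h.p.\footnote{With high probability, that is, with
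probability tending to $1$ as $n\to\infty$.}\ contains $C_n^{k+1}$ when $p=C/n$.
Nenadov and Truji\'c~\cite{NT} and, independently, Antoniuk, Dudek, Reiher,
Ruci\'nski, and Schacht~\cite{ADRRS} raised the power to $2k+1$, which is best
possible for this $p$. This leaves the question of how large $p$ has to be for
$C_n^m$, given an arbitrary $m>k$.

The answer comes in two forms. Fix $k$ and $m$. Call $p=p(n)$ \emph{sufficient for
$\alpha$} if $\Gamma\cup\Gnp$ w.h.p.\ contains $C_n^m$ for every sequence of
graphs $\Gamma$ satisfying \eqref{eq:deg}. Call it \emph{insufficient for
$\alpha$} if for some such sequence w.h.p.\ it does not. Following
\cite{ADRRS,ADR1,ADR2}, we say that $n^{-\eta}$ is
\begin{itemize}
  \item a \emph{threshold} if for every $\alpha>0$ some $Cn^{-\eta}$ is
    sufficient, and for some $\alpha,c>0$ the function $cn^{-\eta}$ is
    insufficient;
  \item an \emph{over-threshold} if for every $\alpha>0$ there is $\mu>0$ such
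    that $n^{-\eta-\mu}$ is sufficient, and for every $\mu>0$ there is $\alpha>0$
    for which $n^{-\eta-\mu}$ is insufficient.
\end{itemize}
It was shown in~\cite{ADRRS} that $n^{-2/\ell}$ is a threshold whenever
$(k+1)(\ell-1)\le m\le k\ell+r$ and $r(r+1)\le\ell$. Antoniuk, Dudek, and
Ruci\'nski~\cite{ADR1} settled the case $k=1$. In~\cite{ADR2}, the work closest to
ours, they proved that for $k\ge2$ and large $m$, if an over-threshold $n^{-\eta}$
exists, then $1/\eta$ lies between the minimum of
\begin{equation}\label{eq:ADR}
  \frac1\ell\bigg(\binom\ell2+\binom{m+1-k\ell}2\bigg)
\end{equation}
over real $\ell$ and its minimum over integers $\ell$. These bounds meet for a
sparse set of $m$ given by a Pell equation. They also resolved several small
cases, the first one left open for $k=2$ being $m=19$. In general it was not known
whether either kind of threshold exists.

We treat all pairs $(k,m)$. For a colouring $\chi$ of a set of integers, let
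$H_\chi$ be the graph in which two integers are adjacent if they have the same
colour and differ by at most $m$. Let $m_1(H)$ be the maximum of
$e(H')/(v(H')-1)$ over subgraphs $H'\subseteq H$ with at least two vertices (and
$0$ if there are none). For $N\ge k+2$ put
\[
  \rho_N:=\min_{\chi\colon[N]\to[k+1]}m_1(H_\chi)
  \qquad\text{and}\qquad
  \rho=\rho(k,m):=\lim_{N\to\infty}\rho_N.
\]
The limit exists because $1\le\rho_N\le\rho_{N+1}\le m$.

\begin{theorem}\label{thm:main}
  Let $m>k\ge1$.
  \begin{enumerate}[(i)]
    \item For every $\alpha>0$ there are $N$ and $C$ such that $Cn^{-1/\rho_N}$ is
      sufficient for $\alpha$.
    \item For every $N\ge k+2$ there are $\alpha,c>0$ such that $cn^{-1/\rho_N}$
      is insufficient for $\alpha$.
  \end{enumerate}
  Consequently, $n^{-1/\rho}$ is a threshold if $\rho_N=\rho$ for some $N$, and an
  over-threshold otherwise.
\end{theorem}

For $m\le2k+1$, the periodic colouring $1,1,2,2,\dotsc,k+1,k+1,\dotsc$ makes
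$H_\chi$ a union of paths. Thus $\rho_N=1$, and we recover the theorem of Nenadov
and Truji\'c. To evaluate $\rho$ for larger $m$, define
\[
  g(s):=\sum_{i=0}^{s-1}\Big\lfloor\frac ik\Big\rfloor+k\binom{m+1-s}{2},
  \qquad f(s):=\frac{g(s)}s,
  \qquad \sigma:=\min_{k\le s\le m}\max\Big\{f(s),\
  \frac12\Big\lceil\frac sk\Big\rceil\Big\},
\]
where $s$ is an integer. Let $L$ be the least value of $\ceil{s/k}$ among those
$s$ which attain the minimum.

\begin{theorem}\label{thm:formula}
  Let $m\ge2k+2$. Unless
  \begin{equation}\label{eq:window}
    k\ge3\qquad\text{and}\qquad 4k^2(k+1)<m<4k^2(2k+1),
  \end{equation}
  we have $\rho=\sigma$, and $n^{-1/\sigma}$ is a threshold if $\sigma=L/2$ and an
  over-threshold if $\sigma>L/2$. If \eqref{eq:window} holds, then
  $\sigma\le\rho\le\sigma+1/25$.
\end{theorem}

In particular, the answer is explicit for all $m$ when $k\le2$, and for all but
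finitely many $m$ for each other $k$. For example, $(k,m)=(2,19)$ has the
over-threshold $n^{-4/17}$. The value $f(k\ell)$ equals \eqref{eq:ADR}, but the
best $s$ need not be divisible by $k$. For instance,
$\rho(2,59)=f(53)=718/53$, which lies strictly between the real and the integer
minimum of \eqref{eq:ADR}.

One would like to remove the exception \eqref{eq:window}, but the resulting
statement is false.

\begin{proposition}\label{prop:exception}
  For $k=3$ and $m=185$ we have $\rho>\sigma=2605/88$.
\end{proposition}

Theorem~\ref{thm:main} does apply in the range \eqref{eq:window}, but we have no
closed form for $\rho$ which is valid throughout it, and we leave this as an open
problem. We do not address the question from~\cite{NT} about $\alpha=0$.

\subsection{Notation}

We write $[n]=\{1,\dotsc,n\}$, and $x=(1\pm\gamma)y$ means $|x-y|\le\gamma y$.
Intervals consist of integers unless stated otherwise. The number of neighbours of
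$x$ in a set $U$ is $\deg_\Gamma(x,U)$. When the graph is clear, $e(Y)$ is the
number of edges spanned by a vertex set $Y$. Binomial coefficients $\binom02$ and
$\binom12$ are zero. The integers $m>k\ge1$ are fixed, and $n$ is sufficiently
large.

\section{Outline of the proof}

The parameter $\rho_N$ is suggested by the extremal example
of~\cite{DRRS,ADRRS}, a complete $(k+1)$-partite graph with a few extra edges. A
copy of $C_n^m$ has many long segments which see only the $(k+1)$-partite
structure. Each of them receives a $(k+1)$-colouring $\chi$, and all edges of
$H_\chi$ must be random.

For the converse we have to realise an \emph{arbitrary} colouring in an arbitrary
$\Gamma$. Earlier proofs use colourings with blocks of equal length, for which
$H_\chi$ consists of the \emph{braids} of~\cite{ADRRS}. We walk along the cycle
while assigning the $k+1$ colours to the vertices of a clique in the reduced graph
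of $\Gamma$. This clique changes one vertex at a time, much as in the proof of the
bandwidth theorem~\cite{BST}. Every such clique has a common neighbour, a fact also
exploited in~\cite{NT}. By briefly moving one colour to that neighbour, we let
$\Gamma$ supply all edges of this colour across a given point of the cycle. The
edges which remain to be found in $\Gnp$ then form \emph{pieces} of bounded size,
and we embed these one at a time. The remaining vertices are included by the
absorbing method~\cite{RRS}, in the two-round form used in~\cite{NT}: the first
part of the cycle can absorb a reserved set $X$, and the second part lies in $X$
and can absorb whatever the first part missed.

Theorem~\ref{thm:formula} is purely combinatorial. Its lower bound comes from a
short telescoping inequality for a single colour class. Unlike the rearrangement
argument of~\cite{ADR1}, it keeps track of the clique number. The upper bound uses
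blocks of two consecutive lengths, interleaved as evenly as possible.

\section{Szemer\'edi's regularity lemma and random graphs}

A pair $(U,W)$ of disjoint vertex sets is \emph{$\eps$-regular} if the edge
density between any $U'\subseteq U$ and $W'\subseteq W$ with $|U'|\ge\eps|U|$ and
$|W'|\ge\eps|W|$ is within $\eps$ of that between $U$ and $W$. We use the
following standard consequence of the degree form of the regularity
lemma~\cite{KS}. The divisibility condition is obtained by moving at most $k$
clusters to $V_0$.

\begin{lemma}\label{lem:reg}
  For all $\alpha,\eps\in(0,1/2)$ and $t_0$ there is $T$ such that every
  sufficiently large graph $\Gamma$ satisfying \eqref{eq:deg} has a vertex
  partition $V_0,\dotsc,V_t$ with the following properties. We have
  $t_0\le t\le T$, $(k+1)\mid t$, $|V_0|\le\eps n$, and
  $|V_1|=\dotsb=|V_t|=:\tn$. The \emph{reduced graph} $R$ on $[t]$, whose edges
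  are the pairs $ij$ for which $(V_i,V_j)$ is $\eps$-regular with density at least
  $\alpha/4$, satisfies $\delta(R)\ge(\frac k{k+1}+\frac\alpha2)t$.
\end{lemma}

Note that $t\tn\ge n/2$ and that any $k+1$ vertices of $R$ have a common
neighbour. The random edges enter only through the next lemma. It embeds a small
graph into $\Gnp$ while keeping many candidates for its future neighbours, in the
manner of the usual greedy embedding into regular pairs~\cite{CRST}.

\begin{lemma}[Piece Lemma]\label{lem:piece}
  For all $M,T\in\mathbb N$, $\lambda\ge1$, and $\alpha,\theta\in(0,1/2)$ there is
  $C$ with the following property. Let $d=\alpha/8$ and
  $\eps\le\theta d^{2m}/(8m)$, and let $\Gamma$, $(V_i)_{i=0}^t$, and $R$ be as in
  Lemma~\ref{lem:reg}, with $t\le T$. For $p=Cn^{-1/\lambda}$, w.h.p.\ the
  following holds.

  Let $J$ be a graph with at most $4M$ vertices and maximum degree at most $2m$,
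  and let $I\subseteq V(J)$ satisfy $m_1(J[I])\le\lambda$. Let
  $h\colon V(J)\to[t]$ map all edges between $I$ and $V(J)\setminus I$ to edges of
  $R$, and let $A(v)\subseteq V_{h(v)}$, for $v\in V(J)$, be sets of size at least
  $\theta\tn$. Then there is an embedding $\psi$ of $J[I]$ into $\Gnp$ such that
  \begin{enumerate}[(i)]
    \item $\psi(u)\in A(u)$ for all $u\in I$, and
    \item if $v\notin I$ has $q$ neighbours in $I$, then their images have at
      least $d^q|A(v)|$ common $\Gamma$-neighbours in $A(v)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix $J$, $I$, $h$, and the sets $A(v)$. We first count the injections $\psi$
  which satisfy (i) and (ii). Choose the images one at a time. When choosing
  $\psi(u)$, require it to be adjacent to at least a $d$-fraction of the current
  set of each neighbour $v\notin I$ of $u$, and then intersect that set with
  $N_\Gamma(\psi(u))$. These sets always have size at least
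  $d^{2m}\theta\tn\ge\eps\tn$. Hence regularity and injectivity exclude at most
  $2m\eps\tn+4M\le\theta\tn/2$ vertices of $A(u)$. This gives at least
  $\zeta n^{|I|}$ injections, where $\zeta=(\theta/(4T))^{4M}$.

  If $e:=e(J[I])=0$ we are done. Otherwise, the expected number of these
  injections which embed $J[I]$ into $\Gnp$ is $\mu\ge\zeta n^{|I|}p^e$. A
  subgraph of $J[I]$ with $v'$ vertices and $e'\ge1$ edges satisfies
  $e'\le\lambda(v'-1)$, so $n^{v'}p^{e'}\ge Cn$ for $C\ge1$. Thus the expected
  number of ordered pairs of such embeddings whose images share an edge is
  $\bar\Delta=O_M\big(n^{2|I|}p^{2e}/(Cn)\big)$. By Janson's
  inequality~\cite[Theorem~2.14]{JLR}, there is no such embedding with probability
  at most
  \[
    \exp\big(-\mu^2/(2\bar\Delta)\big)\le\exp\big(-\Omega_M(\zeta^2Cn)\big).
  \]
  There are $O(2^{4Mn})$ choices of $J$, $I$, $h$, and the sets $A(v)$, so for
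  large $C$ the union bound finishes the proof.
\end{proof}

\section{The Template Lemma}

The next lemma prescribes the cluster of each position on the cycle, and decides
which edges are to be random.

\begin{lemma}[Template Lemma]\label{lem:template}
  For all $T\in\mathbb N$ and $\gamma\in(0,1)$ there are $M\ge m$ and $N\ge k+2$
  such that the following holds. Let $R$ be a graph on $[t]$, where $t\le T$ and
  $(k+1)\mid t$, which contains the $k$-th power of the cycle $(1,\dotsc,t)$ and
  in which any $k+1$ vertices have a common neighbour. Split $[t]$ into cliques
  $K_1,\dotsc,K_{t/(k+1)}$, each consisting of $k+1$ consecutive integers.

  Then there are an integer $w\le NM$, a map $h\colon\Z\to[t]$, and a partition of
  $\Z$ into \emph{pieces}, both periodic with period $wt$, with the following
  properties. Here a \emph{tour} is an interval $(awt,(a+1)wt]$ with $a\in\Z$.
  \begin{enumerate}[label=(T\arabic*)]
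    \item\label{T1} Every piece lies in an interval of $2M$ integers, and its
      pairs at distance at most $m$ form a graph $H$ with $m_1(H)\le\rho_N$.
    \item\label{T2} If $u$ and $v$ lie in different pieces and $|u-v|\le m$, then
      $h(u)h(v)\in E(R)$.
    \item\label{T3} On every tour, $h$ takes each value $(1\pm\gamma)w$ times.
    \item\label{T4} Every tour contains a family of disjoint intervals of $2m$
      integers, called \emph{slots}, such that for each $j$ at least
      $(k+1)w/(4m)$ of them are mapped into $K_j$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A \emph{labelled clique} is an injection $\kappa\colon[k+1]\to[t]$ whose image
  is a clique of $R$. A \emph{move} changes one value $\kappa(i)$ so that the
  result is again a labelled clique. It is an \emph{$i$-cut} if the old and the
  new value are adjacent in $R$. Using a common neighbour of the image of
  $\kappa$, we can perform an $i$-cut and undo it, and we can exchange any two
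  values in three moves. A clique of $k+1$ consecutive vertices can also be
  shifted one step along the cycle by a move. Therefore any two labellings of the
  cliques $K_j$, possibly equal, are joined by a sequence of moves which contains
  an $i$-cut for every $i\in[k+1]$. Fix such a sequence for each ordered pair.
  Their lengths are bounded by some $Q=Q(k,T)\ge2$. Set
  \[
    M_0=Qm,\qquad M=\ceil{4TM_0/\gamma},\qquad N=(k+1)^{2M}+2M.
  \]

  Let $\chi_0\colon[N]\to[k+1]$ attain $\rho_N$. Two intervals of $2M$ integers,
  starting at some $a$ and $a+P$ with $P\ge1$, are coloured identically. Let
  $\chi\colon\Z\to[k+1]$ be the $P$-periodic colouring which agrees with $\chi_0$
  on $[a,a+P)$. It agrees with $\chi_0$ on $[a,a+P+2M)$, so every pattern of $2M$
  consecutive colours in $\chi$ occurs in $\chi_0$. Put $w=PM$.

  Let $\kappa^1,\dotsc,\kappa^t$ be a list consisting of the $k+1$ cyclic
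  labellings of each $K_j$. Split $\Z$ into \emph{rounds} $(aM,(a+1)M]$, so that a
  tour consists of $tP$ rounds. In every tour, assign $\kappa^1$ to the first $P$
  rounds, $\kappa^2$ to the next $P$, and so on. We now define a labelled clique
  $\kappa_v$ for each $v\in\Z$. A round starts with the labelled clique assigned
  to the preceding round, and follows the fixed sequence of moves to its own. The
  $j$-th move takes place between the positions $jm$ and $jm+1$ of the round. On
  the last $M-M_0$ positions of the round, which we call its \emph{tail},
  $\kappa_v$ is thus the assigned labelled clique. Define
  \[
    h(v):=\kappa_v(\chi(v)).
  \]
  For each $i$, the $i$-cuts split $\chi^{-1}(i)$ into parts. These are the
  pieces.

  Every round contains an $i$-cut, so every piece lies in two consecutive rounds.
  As it is monochromatic, it spans a copy of a subgraph of $H_{\chi_0}$. This
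  proves \ref{T1}.

  If $|u-v|\le m$, then at most one move separates $u$ and $v$. If
  $\chi(u)\ne\chi(v)$, then $h(u)$ and $h(v)$ are distinct values of $\kappa_u$ or
  distinct values of $\kappa_v$, and so they are adjacent. If $\chi(u)=\chi(v)=i$
  and the pieces are different, then the move is an $i$-cut, and again $h(u)$ and
  $h(v)$ are adjacent. This proves \ref{T2}.

  The $t$ groups of $P$ rounds in a tour are translates of one another by
  multiples of $P$, so they are coloured identically. A vertex of $K_j$ is the
  image of each colour in exactly one cyclic labelling. It is therefore taken
  exactly $P(M-M_0)$ times on the tails of a tour. The tour has only
  $tPM_0\le\gamma w$ other positions, which gives \ref{T3}. Finally, $M\ge4M_0\ge
  8m$, so each tail contains at least $M/(4m)$ disjoint intervals of $2m$
  integers. Since $(k+1)P$ tails of a tour are mapped into $K_j$, \ref{T4}
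  follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The last sentence of the theorem follows from (i), (ii), and
$\rho_N\nearrow\rho$.

\subsection*{Part (i)}

We may assume $\alpha<1/2$. Let
\[
  d=\frac\alpha8,\qquad \xi=\frac{\alpha^2}{200m},\qquad \gamma=\frac{\xi^2}6,
  \qquad \theta=\frac{\gamma d^{2m}}2,\qquad \eps=\frac{\theta d^{2m}}{8m}.
\]
Choose $t_0$ so that Theorem~\ref{thm:KSS} applies to graphs with at least $t_0$
vertices. Take $T$ from Lemma~\ref{lem:reg}, then $M$ and $N$ from
Lemma~\ref{lem:template}, and finally $C$ from Lemma~\ref{lem:piece} with
$\lambda=\rho_N$. Terms $O(1)$ may depend on all these constants.

Apply Lemma~\ref{lem:reg} to $\Gamma$, and suppose that $\Gnp$ has the property
from Lemma~\ref{lem:piece}. By Theorem~\ref{thm:KSS} we can label the clusters so
that Lemma~\ref{lem:template} applies to $R$. Let $w$, $h$, the pieces, and the
slots be as given there.

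Call a vertex $x$ of $\Gamma$ \emph{good for $K_j$} if
$\deg_\Gamma(x,V_i)\ge\alpha\tn/2$ for all $i\in K_j$. If $x$ is good for a
$\beta$-fraction of the cliques, then
\[
  \Big(\frac k{k+1}+\alpha\Big)n\le\deg_\Gamma(x)
  \le\eps n+\frac n{k+1}\Big(k+\frac\alpha2+\beta\Big),
\]
whence $\beta\ge\alpha$. A slot \emph{suits} $x$ if it is mapped into a clique for
which $x$ is good. By \ref{T4}, at least $\alpha wt/(4m)$ slots of every tour suit
$x$.

Choose $X_i\subseteq V_i$ of size $\floor{\xi\tn}$ uniformly at random. Put
$W_i=V_i\setminus X_i$ and $X=\bigcup_iX_i$. By Chernoff's inequality for the
hypergeometric distribution, we can fix these sets so that whenever $x$ is good
for $K_j$ and $i\in K_j$,
\begin{equation}\label{eq:good}
  \deg_\Gamma(x,X_i)\ge\alpha\xi\tn/4\qquad\text{and}\qquad
  \deg_\Gamma(x,W_i)\ge\alpha\tn/4.
\end{equation}

Let
\[
  a_0=\Big\lfloor\frac{\alpha\tn}{32w}\Big\rfloor,\qquad
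  a_1=\Big\lfloor\frac{(1-\xi-3\gamma)\tn}{2w}\Big\rfloor,\qquad
  a_2=\Big\lfloor\frac{\alpha\xi\tn}{32w}\Big\rfloor.
\]
Reduce the template modulo $n'=2(a_1+a_2)wt$. We shall embed the $m$-th power of
the resulting cycle of \emph{positions}; two positions are neighbours if their
cyclic distance is at most $m$. Take the boundary between two consecutive tours as
the origin, and number the tours $1,\dotsc,a_1+a_2$ in each of the two directions
away from it. A piece, and each of its positions, is \emph{early} if the piece
meets a tour numbered at most $a_1$, and \emph{late} otherwise. We embed the
pieces in order of their distance from the origin, so the early ones come first.

The \emph{target} of a position $v$ is $W_{h(v)}$ if $v$ is early and $X_{h(v)}$
if it is late. When a slot is \emph{reserved} for a vertex $x$ which it suits, we
intersect the targets of its positions with $N_\Gamma(x)$. Slots are reserved at
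two moments.
\begin{itemize}
  \item Before we start, we reserve a separate slot for every $x\in X$ in the
    tours numbered at most $a_0$. This can be done greedily, since each $x$ is
    suited by at least
    \[
      2a_0\cdot\frac{\alpha wt}{4m}\ge\frac{\alpha^2n}{128m}-O(1)\ge\xi n\ge|X|
    \]
    of these slots.
  \item Once all early pieces are embedded, let $Z$ be the set of unused vertices
    outside $X$. By \ref{T3}, at least $2a_1(1-\gamma)w\ge(1-\xi-4\gamma)\tn-O(1)$
    vertices of each $W_i$ are used, so $|Z|\le6\gamma n=\xi^2n$. We reserve a
    separate slot for every $x\in Z$, at distance more than $m$ from all early
    positions. This is possible because each $x$ is suited by at least
    $2a_2\alpha wt/(4m)-O(1)\ge\xi^2n$ such slots.
\end{itemize}
In particular, a target is never changed after a neighbour of its position has
been embedded.

For a position $v$ which is not yet embedded, let $A(v)$ be the set of unused
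vertices in its target which are adjacent in $\Gamma$ to the images of all
embedded neighbours of $v$. To embed the next piece $I$, we apply
Lemma~\ref{lem:piece} to these sets, with $J$ the graph induced by $I$ and its
unembedded neighbours.

\begin{assumptions}{Lemma~\ref{lem:piece}}
  The conditions on $J$, $I$, and $h$ follow from \ref{T1} and \ref{T2}. It
  remains to show that $|A(v)|\ge\theta\tn$.

  First, until $v$ is embedded, its target has at least $\gamma\tn$ unused
  vertices. Indeed, by \ref{T3} we use at most
  $2a_1(1+\gamma)w+O(1)\le(1-\xi-2\gamma)\tn+O(1)$ vertices of each $W_i$. If $v$
  is in a reserved early slot, then at most
  $2a_0(1+\gamma)w+O(1)\le\alpha\tn/8$ vertices of $W_{h(v)}$ are used before $v$,
  and \eqref{eq:good} applies. If $v$ is late, then its target has size at least
  $\alpha\xi\tn/4$ by \eqref{eq:good}, and at most
  $2a_2(1+\gamma)w\le\alpha\xi\tn/8$ vertices of $X_{h(v)}$ are ever used.

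  Thus $|A(v)|\ge\gamma\tn$ as long as no neighbour of $v$ is embedded. From then
  until $v$ itself is embedded we only handle pieces whose distance from the
  origin is within $2M+m$ of that of $v$. These contain $O(1)$ positions. By
  Lemma~\ref{lem:piece}(ii), we therefore always have
  $|A(v)|\ge d^{2m}\gamma\tn-O(1)\ge\theta\tn$.
\end{assumptions}

We obtain a copy of $C_{n'}^m$, whose edges inside pieces come from $\Gnp$ and
whose other edges come from $\Gamma$. Every vertex $x$ outside this copy lies in
$X\cup Z$. It thus has its own slot, consisting of $2m$ consecutive vertices of
the cycle which are all adjacent to $x$. Insert each such $x$ in the middle of its
slot. As the slots are disjoint, the $m$ vertices on either side of $x$ are those
of its slot, and distances between old vertices do not decrease. The result is a
copy of $C_n^m$. \qed

\subsection*{Part (ii)}

Let $\Gamma$ consist of a set $U$ of $\floor{n/(2N)}$ vertices adjacent to all
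other vertices, and a balanced complete $(k+1)$-partite graph on the rest. It
satisfies \eqref{eq:deg} with $\alpha=1/(3N(k+1))$. Let $\mathcal H$ be the family
of graphs $H$ with at most $N$ vertices and $e(H)\ge\rho_N(v(H)-1)>0$.

A copy of $C_n^m$ in $\Gamma\cup\Gnp$ contains $j=\ceil{n/(3N)}$ disjoint segments
of $N$ vertices which avoid $U$. The partition classes colour each segment, and
monochromatic edges belong to $\Gnp$. Hence $\Gnp$ contains $j$ vertex-disjoint
members of $\mathcal H$. For $p=cn^{-1/\rho_N}$ with $c\le1$, every
$H\in\mathcal H$ has $n^{v(H)}p^{e(H)}\le cn$. So the expected number of copies of
members of $\mathcal H$ is at most $Bcn$, where $B=B(N)$. The probability that
there are $j$ disjoint ones is at most $(Bcn)^j/j!\le(9NBc)^j$, which tends to $0$
if $c$ is small. \qed

\section{Colouring the integers}

From now on, implicit constants depend only on $k$ and $m$. Write
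$\tau(s)=\sum_{i=0}^{s-1}\floor{i/k}$, and extend $\tau$ to real arguments by
linear interpolation. Then $\tau$ is convex, $\tau(s)/s$ is non-decreasing, and
\begin{equation}\label{eq:tau}
  \tau(s)=(\ell-1)s-k\binom\ell2\quad\text{for }k(\ell-1)\le s\le k\ell.
\end{equation}
In particular, $\tau(k\ell)=k\binom\ell2$. For integers $s\le m+1$ the increments
\begin{equation}\label{eq:inc}
  g(s)-g(s-1)=\ceil{s/k}-1-k(m+1-s)
\end{equation}
are increasing, and $f(m+1)\ge f(m)$. We also note that $f(s)\le f(s-1)$ if and
only if $g(s)-g(s-1)\le f(s)$, and that $f(s)\le f(s+1)$ if and only if
$g(s+1)-g(s)\ge f(s)$.

\subsection{Counting monochromatic edges}

Let $y_1<\dotsb<y_\nu$ be integers. Call distinct indices $i$ and $j$
\emph{adjacent} if $|y_i-y_j|\le m$. Let $d_i$ be the number of neighbours $j>i$
of $i$, and put $u_i=y_i-i$. The sequence $u_i$ is non-decreasing, and its
increments count skipped integers. The following lemma trades edges for skipped
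integers.

\begin{lemma}[Step Lemma]\label{lem:step}
  Let $\nu\ge2m+1$, $0\le r<m$, and $x=1+\max\{d_1,\dotsc,d_{r+1}\}$. Then for
  both $b=r$ and $b=r+1$,
  \begin{equation}\label{eq:step}
    \sum_{j=1}^xd_j+\sum_{j=1}^b(u_{x+j}-u_j)\ \ge\ \binom x2+bm-\binom b2.
  \end{equation}
\end{lemma}

\begin{proof}
  If $i<j$ are not adjacent, then $u_j-u_i\ge m+1-(j-i)$. For $j\le r+1$ the index
  $j+d_j+1\le x+j$ is not adjacent to $j$, and so
  \begin{equation}\label{eq:row}
    d_j+(u_{x+j}-u_j)\ge m.
  \end{equation}
  If $x\le b$, then \eqref{eq:row} and $d_j\le x-1$ show that the left side of
  \eqref{eq:step} is at least $bm-(b-x)(x-1)$. This is enough, as
  $\binom b2-\binom x2\ge(b-x)(x-1)$.

  Suppose that $x>b$, and choose $j_0\le r+1$ with $d_{j_0}=x-1$. Then
  $j_0\le b+1\le x$. By \eqref{eq:row}, the terms with $j<j_0$ in the two sums
  contribute at least $(j_0-1)m$. The indices in $[j_0,j_0+x-1]$ form a clique,
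  and exactly $\binom x2-\binom{j_0-1}2$ of its edges have their smaller end in
  $[j_0,x]$. For $j_0\le j\le b$, let $n_j$ be the number of neighbours of $x+j$
  in $[j_0,x]$. None of the corresponding edges lies in the clique. Since $x+j$ is
  not adjacent to $j$, we have $x-n_j\ge j$, and $x+j$ is not adjacent to $x-n_j$.
  Hence
  \begin{equation}\label{eq:col}
    u_{x+j}-u_j\ \ge\ u_{x+j}-u_{x-n_j}\ \ge\ m+1-j-n_j.
  \end{equation}
  Altogether, the left side of \eqref{eq:step} is at least
  \[
    (j_0-1)m+\binom x2-\binom{j_0-1}2+\sum_{j=j_0}^b(m+1-j)
    =\binom x2+bm-\binom b2.\qedhere
  \]
\end{proof}

Given $\chi\colon[N]\to[k+1]$ with $N$ large, let $Y=\{y_1<\dotsb<y_\nu\}$ be a
largest colour class. Then $u_\nu-u_1\le N-\nu\le k\nu$. Fix $r$. A \emph{step}
consists of applying Lemma~\ref{lem:step} and discarding the first $x$ elements.
We perform steps until fewer than $2m+1$ elements remain. Let $x_1,\dotsc,x_q$ be
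the values of $x$ in these steps. They add up to $\nu-O(1)$, and each is at most
the clique number of $H_\chi$. When we add the inequalities \eqref{eq:step}, the
second sum telescopes, and we obtain
\begin{equation}\label{eq:sum}
  e(Y)+bk\nu\ \ge\ \sum_{a=1}^q\binom{x_a}2+q\bigg(bm-\binom b2\bigg)
  \qquad\text{for }b\in\{r,r+1\}.
\end{equation}

\begin{lemma}\label{lem:lower}
  If $\chi\colon[N]\to[k+1]$ and $H_\chi$ has clique number $\ell$, then
  \[
    m_1(H_\chi)\ge\min\big\{f(s):k\le s\le\min\{m,k\ell\}\big\}-O(1/N).
  \]
\end{lemma}

\begin{proof}
  Let $s$ attain the minimum, and use \eqref{eq:sum} with $r=m-s$. Put
  $z=\frac kq\sum_ax_a$, a real number between $k$ and $k\ell$. By convexity,
  $k\sum_a\binom{x_a}2\ge q\tau(z)$. Since $q=k\nu/z-O(1)$, we get
  \[
    e(Y)\ge\frac\nu z\,\tilde g(z)-O(1),\qquad\text{where}\quad
    \tilde g(z):=\tau(z)+k\max_{b\in\{r,r+1\}}\bigg(b(m-z)-\binom b2\bigg).
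  \]
  The function $\tilde g$ is convex. It agrees with $g$ at $s-1$, $s$, and $s+1$,
  and is linear between consecutive ones of these points. Thus
  $\tilde g(z)-f(s)z$ vanishes at $s$, and is non-negative at $s\pm1$ whenever
  these lie between $k$ and $k\ell$ (recall that $f(m+1)\ge f(m)$). By convexity
  it is non-negative for all real $z$ in that range. So $e(Y)\ge f(s)\nu-O(1)$,
  and the lemma follows from $\nu\ge N/(k+1)$.
\end{proof}

\subsection{Block colourings}

For $k\le s\le m$, let $\chi_s$ be the colouring of $\Z$ which gives the colour
$i\bmod(k+1)$ to the \emph{block}
\[
  B_i=\big(\floor{is/k},\ \floor{(i+1)s/k}\big].
\]
Every block is a clique of size $\floor{s/k}$ or $\ceil{s/k}$, and any $k$
consecutive blocks contain exactly $s$ integers. Put $r=m-s$, and suppose that
$\floor{s/k}\ge r$. Then two successive blocks of one colour are joined by exactly
$\binom{r+1}2$ edges, which run between the last $r$ elements of the first and the
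first $r$ elements of the second. There are no other edges between blocks. The
block sizes have period $k$, so $|B_{i+j(k+1)}|=|B_{i+j}|$. Consequently, $j$
successive blocks of one colour contain $\floor{js/k}$ or $\ceil{js/k}$ integers.

\begin{lemma}\label{lem:upper}
  Let $k\le s\le m$, $r=m-s$, $\ell=\ceil{s/k}$, and
  $\lambda=\max\{f(s),\ell/2\}$. Suppose that $\ell\ge3$, that
  $\floor{s/k}\ge2r$, and that
  \[
    r=0,\qquad\text{or}\qquad s\equiv0,1\pmod k,\qquad\text{or}\qquad
    \binom{r+1}2\ge\ell-1.
  \]
  Then in $H_{\chi_s}$ every finite set $Y$ with $|Y|\ge2$ satisfies
  $e(Y)\le\lambda(|Y|-1)$. The inequality is strict if $\lambda>\ell/2$.
\end{lemma}

\begin{proof}
  Write $\Phi(Y)=e(Y)-\lambda(|Y|-1)$, and call $Y$ \emph{bad} if it violates the
  conclusion. Every non-empty set with $\Phi>0$ is bad. A subset of a block has
  $\Phi(Y)=(|Y|-1)(|Y|/2-\lambda)$ and is not bad. Suppose that there is a bad
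  set. Choose one, $Y$, which meets as few blocks as possible and, subject to
  that, is as large as possible.

  Assume that $Y$ contains $y$ of the $x$ elements of some block, where $0<y<x$.
  Adding the rest of the block increases $\Phi$ by at least
  $(x-y)\big(\frac{x+y-1}2-\lambda\big)$, so $\lambda>\frac{x+y-1}2$ by
  maximality. As $x\ge2r$, each element has at most $r$ neighbours outside its
  block. Deleting the $y$ elements therefore increases $\Phi$ by at least
  $y\big(\lambda-\frac{y-1}2-r\big)>0$, which contradicts minimality. Thus $Y$ is
  a union of blocks. If it splits into non-empty sets $Y_1$ and $Y_2$ with no
  edges between them, then $\Phi(Y_1)+\Phi(Y_2)=\Phi(Y)+\lambda>0$, again
  contradicting minimality.

  Hence $r\ge1$, and $Y$ consists of $j$ successive blocks of one colour. Put
  $\bar x=s/k$ and $b=\binom{r+1}2$. We have $\binom x2=(\ell-1)x-\binom\ell2$ for
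  $x\in\{\ell-1,\ell\}$, and \eqref{eq:tau} gives
  $f(s)=\ell-1-\big(\binom\ell2-b\big)/\bar x$. It follows that
  \begin{equation}\label{eq:Phi}
    \Phi(Y)=(\ell-1-\lambda)(|Y|-j\bar x)-j\bar x(\lambda-f(s))+\lambda-b.
  \end{equation}
  Here $\lambda<\ell-1$, because $\ell\ge3$ and $r\le\ell/2<\ell-1$. Moreover,
  $|Y|\le\ceil{j\bar x}$. If $s\equiv0,1\pmod k$, then
  $|Y|-j\bar x\le\ell-\bar x$. So \eqref{eq:Phi} is at most its value for a single
  block of size $\ell$, which is $(\ell-1)(\ell/2-\lambda)$. If $b\ge\ell-1$, then
  $|Y|-j\bar x<1$ gives $\Phi(Y)<\ell-1-b\le0$. In neither case is $Y$ bad.
\end{proof}

\section{Proofs of Theorem~\ref{thm:formula} and Proposition~\ref{prop:exception}}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
  By the definition of $L$ we have $\sigma\ge L/2$, and $f(s)>\sigma$ for all
  $k\le s\le k(L-1)$. Furthermore, $f(s)\le\sigma$ for some $s\le m$ with
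  $\ceil{s/k}=L$, and every such $s$ satisfies $\max\{f(s),L/2\}=\sigma$.

  Let $\chi\colon[N]\to[k+1]$, and let $\ell\ge2$ be the clique number of
  $H_\chi$. Then $m_1(H_\chi)\ge\ell/2$. Together with Lemma~\ref{lem:lower}, this
  gives $m_1(H_\chi)\ge\sigma-O(1/N)$, so $\rho\ge\sigma$. If $\sigma=L/2$, then
  even $\rho_N\ge\sigma$ for large $N$. Indeed, for $\ell\ge L$ the clique
  suffices, while for $\ell<L$ the minimum in Lemma~\ref{lem:lower} is strictly
  larger than $\sigma$.

  Outside \eqref{eq:window} we now find a colouring of $\Z$ in which every finite
  set $Y$ with $|Y|\ge2$ satisfies $e(Y)\le\sigma(|Y|-1)$, strictly so if
  $\sigma>L/2$. Then $\rho_N\le\sigma$ for all $N$, strictly so if $\sigma>L/2$,
  and Theorem~\ref{thm:main} gives the assertion.

  \textbf{Case $kL\ge m$.} Here $\ceil{m/k}=L\ge3$ and
  $f(m)=\tau(m)/m\le(L-1)/2$. Apply Lemma~\ref{lem:upper} with $s=m$.

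  \textbf{Case $kL<m$ and $f(kL)\le\sigma$.} Let $s=kL$ and $r=m-s\ge1$, so that
  $f(s)=\frac{L-1}2+\binom{r+1}2/L$. If $L\ge2r$, then $L\ge3$ because
  $m\ge2k+2$, and Lemma~\ref{lem:upper} applies.

  Suppose that $L<2r$. If $\binom{r+1}2>L$, then $\sigma=f(s)>(L+1)/2$, and the
  definition of $\sigma$ forces $f(s+1)\ge f(s)$. By \eqref{eq:inc} we get
  $L-kr\ge f(s)>L/2$, contradicting $L<2r$. So $\binom{r+1}2\le L<2r$, that is,
  $(L,r)\in\{(1,1),(3,2)\}$. The first pair is excluded by $m\ge2k+2$. For the
  second, $\sigma=2$ and each colour class of $\chi_s$ spans the square of a path.
  Thus $e(Y)\le2|Y|-3$, as required.

  \textbf{Case $kL<m$ and $f(kL)>\sigma$.} Let $s$ minimise $f$ on $[k,kL]$, and
  put $r=m-s\ge2$. Then $f(s)\le\sigma$ and $k(L-1)<s<kL$. In particular, $k\ge2$
  and $L\ge2$. From $f(s)\le f(s\pm1)$ and \eqref{eq:inc} we obtain
  \begin{equation}\label{eq:opt}
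    L-1-k(r+1)\le f(s)\le L-1-kr.
  \end{equation}
  Hence $\floor{s/k}=L-1\ge kr\ge2r$, and Lemma~\ref{lem:upper} applies unless
  \begin{equation}\label{eq:rest}
    k\ge3\qquad\text{and}\qquad\binom{r+1}2\le L-2.
  \end{equation}

  It remains to show that in this last case \eqref{eq:rest} implies both
  \eqref{eq:window} and $\rho\le\sigma+1/25$. By \eqref{eq:rest} we have
  $f(s)<\frac{L-1}2+1$, so \eqref{eq:opt} gives $L-2\le2k(r+1)$. Using
  \eqref{eq:rest} again, we get $r\le4k$, then $L\le8k^2+2k+2$, and finally
  \[
    m<kL+4k\le8k^3+2k^2+6k\le4k^2(2k+1).
  \]
  Now let $r'=m-kL$. The inequality $f(kL)>L/2$ says that $r'(r'+1)>L$. Since
  $f(kL)>f(s)$, the average increment of $g$ between $s$ and $kL$ exceeds $f(kL)$,
  and hence so does the last one. That is, $L-1-k(r'+1)>f(kL)>L/2$, which gives
  $L>2k(r'+1)$. Therefore $r'>2k$ and $L>4k(k+1)$. Thus $m>4k^2(k+1)$, proving
  \eqref{eq:window}.

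  Choose $s^*\in\{k(L-1),kL\}$ with $j:=|s^*-s|\le k/2$. The increments of $g$
  between $k(L-1)$ and $kL$ form an arithmetic progression with difference $k$, so
  \eqref{eq:opt} yields $g(s^*)-f(s)s^*\le k\binom{j+1}2$. As
  $s^*\ge4k^2(k+1)$,
  \[
    f(s^*)-f(s)\le\frac{k+2}{32(k+1)}<\frac1{25}.
  \]
  We also have $2(m-s^*)\le2r+k\le L-1\le s^*/k$, because $L-1\ge3r$ and
  $L-1\ge3k$. So Lemma~\ref{lem:upper} applies to $s^*$, and it gives
  $\rho\le\max\{f(s^*),L/2\}\le\sigma+1/25$.
\end{proof}

The failure of the formula comes from the fact that blocks of length $L$ may be
forced to follow one another, and two of them together can be denser than the
whole colour class.

\begin{proof}[Proof of Proposition~\ref{prop:exception}]
  We have $g(176)=5210$, and the increments of $g$ before and after $176$ are $28$
  and $31$. So $f$ is minimised at $176$. Since $f(176)=2605/88>59/2$, this value
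  is $\sigma$. Suppose for a contradiction that for arbitrarily large $N$ there is
  a colouring $\chi\colon[N]\to[4]$ with $m_1(H_\chi)\le\sigma$. Perform the steps
  leading to \eqref{eq:sum} with $r=9$. For $b\in\{9,10\}$ we have
  $bm-\binom b2=176b+45$. Moreover, $\binom x2\ge58x-1711$, with equality exactly
  when $x\in\{58,59\}$. With $\beta=1666/176$ we have $9<\beta<10$ and
  $\sigma=58-3\beta$, so \eqref{eq:sum} gives
  \begin{equation}\label{eq:tight}
    0\ge e(Y)-\sigma\nu\ge(b-\beta)(176q-3\nu)-O(1)
    \qquad\text{for }b\in\{9,10\}.
  \end{equation}
  Hence $176q=3\nu+O(1)$, and the total slack in the inequalities which we added
  is $O(1)$. All but $O(1)$ steps are therefore \emph{tight}: they have
  $x\in\{58,59\}$, and equality holds in \eqref{eq:step} for both values of $b$.
  It also follows that $2q/3+O(1)$ steps have $x=59$, and that
  \begin{equation}\label{eq:total}
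    e(Y)\le\sigma\nu=\sum_{a=1}^q\bigg(\binom{x_a}2+45\bigg)+O(1).
  \end{equation}

  Consider a tight step, shift the indices so that it starts at $1$, and fix
  $j_0\le10$ as in the proof of Lemma~\ref{lem:step}. Equality for $b=9$ means
  that the proof counted every edge whose smaller end is in $[j_0,x]$. Hence
  $n_{10}=0$. Equality for $b=10$ gives equality throughout \eqref{eq:col}. Thus
  \begin{equation}\label{eq:rigid}
    u_{j_0}=u_{x-n_{j_0}},\qquad u_{10}=u_x,\qquad u_{x+10}-u_x=176.
  \end{equation}
  If the preceding step is tight as well, then also $u_{10}-u_0=176$. So
  $u_{j+9}-u_j\le176$, that is, $d_j\ge9$, for all $j\in[x]$. The clique
  $[j_0,j_0+x-1]$ improves this to $d_j\ge\max\{9,x+j_0-1-j\}$ for $j_0\le j\le
  x$. These $x$ lower bounds add up to $\binom x2+45$. By \eqref{eq:total}, in all
  but $O(1)$ steps they are all attained. We call such steps \emph{exact}. In an
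  exact step $n_{j_0}=10-j_0$, and so $u_{j_0}=u_{10}$ by \eqref{eq:rigid}.

  Take two consecutive exact steps, with parameters $(x,j_0)$ and $(x',j_0')$,
  indexed from the start of the first. Then
  $u_{x+j_0'}=u_{x+10}=u_{10}+176$, so $y_{x+j_0'}-y_{10}>185$. Hence $x+j_0'$
  does not belong to the clique $[j_0,j_0+x-1]$, which contains $10$. This shows
  that $j_0'\ge j_0$. As $j_0\le10$ and only $O(1)$ steps are not exact, the value
  of $j_0$ changes only $O(1)$ times.

  About two thirds of the steps have $x=59$. So for large $N$ there are two
  consecutive exact steps with $x=x'=59$ and $j_0=j_0'$. Their cliques occupy
  consecutive intervals of indices, and $d_j\ge9$ provides $45$ edges between
  them. Therefore
  \[
    m_1(H_\chi)\ge\frac{2\binom{59}2+45}{117}=\frac{3467}{117}>\frac{2605}{88},
  \]
  a contradiction. Thus $\rho\ge\rho_N>\sigma$ for large $N$.
\end{proof}

\end{document}
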